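\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\LG}{\mathfrak{g}}
\newcommand{\LT}{\mathfrak{t}}
\newcommand{\LU}{\mathfrak{u}}
\newcommand{\LB}{\mathfrak{b}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
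\newcommand{\bmu}{\overline{\mu}}
\newcommand{\XT}{X^{\bullet}(T)}
\newcommand{\git}{/\!/}
\newcommand{\ham}{/\!/\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Wt}{Wt}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathrm{SL}}

\title[The Nilpotent Cone and Hamiltonian Reduction in Every Characteristic]{Crepant Partial Resolutions of the Nilpotent Cone and Hamiltonian Reduction in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellamy and Gannon obtained the projective crepant partial resolutions of the complex nilpotent cone as torus Hamiltonian reductions of the affine closure of $T^*(G/U)$. We carry out their construction over the integers. In every characteristic, bad primes included, and at every level of the moment map, we show that it produces all proper crepant partial resolutions. We also prove that the affine closure is always factorial, Gorenstein and terminal, and that it has symplectic singularities if and only if the characteristic is zero or good. The main tool is the vanishing of the higher cohomology of dominant line bundles on $T^*(G/B)$, which we establish with no restriction on the characteristic.
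\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Bellamy, Craw and Schedler, recorded in \cite{BG}, predicts that a conic symplectic singularity and its projective crepant partial resolutions are all torus Hamiltonian reductions of one conic symplectic singularity that is $\Q$-factorial and terminal. Bellamy and Gannon \cite{BG}, building on \cite{Gannon}, proved this for the nilpotent cone of a complex semisimple Lie algebra. The spaces in their theorem are defined over $\Z$, and in this article we determine what remains true after reduction modulo an arbitrary prime. It turns out that their description of the partial resolutions holds at every prime, while the singularities of the space being reduced fail to be symplectic exactly at the bad primes.

Let $G$ be a split, simply connected, semisimple group scheme over $\Z$, with split maximal torus $T$ and Borel subgroup $B=TU$. For a Noetherian ring $k$, put
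\[
R_k:=\cO\bigl(T^*(G_k/U_k)\bigr),\qquad Z_k:=\overline{T^*(G_k/U_k)}=\Spec R_k .
\]
We drop the subscript $k$ when it is clear. The moment map $\mu$ for the right action of $T$ extends to $\bmu\colon Z\to\LT^*$. Global functions on a quasi-affine scheme need not be finitely generated, nor commute with reduction modulo $p$. Our starting point is that here they are well behaved.

\begin{Theorem}\label{thm:model}
The ring $R_\Z$ is a finitely generated $\Z$-algebra and a free $\Sym(\LT_\Z)$-module. For every $k$, the natural map $R_\Z\otimes k\to R_k$ is an isomorphism.
\end{Theorem}

\subsection{The main result}
Let $\tg:=G\times^B(\LG/\LU)^*$. For $\xi\in\LT^*(k)$, let $\tN_\xi$ be the fiber of $\tg\to\LT^*$ over $\xi$, so that $\tN:=\tN_0=T^*(G/B)$. For a parabolic subgroup $P\supseteq B$, define $\tN^P_\xi$ by the Stein factorization
\[
\tN_\xi\longrightarrow \tN^P_\xi\longrightarrow G/P\times\LG^*
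\]
of the map $[g,\eta]\mapsto(gP,g\eta)$. An inclusion $P\subseteq P'$ induces $\nu_P^{P'}\colon\tN^P_\xi\to\tN^{P'}_\xi$. We write $\N_\xi:=\tN_\xi^G=\Spec\cO(\tN_\xi)$, and omit $\xi$ when it is zero.

Over $\C$, the variety $\N$ is the nilpotent cone and $\tN^P$ is the variety $G\times^P\mathfrak{p}_{\mathrm{nilp}}$ of \cite{BG}, since the latter is normal and birational to $\tN$. Over $\Z$, the scheme $\N$ is therefore the normalization of the closure of $\N_\Q$ in $\LG^*_\Z$. See Remark~\ref{rem:nilcone} for its relation to the set of nilpotent elements in positive characteristic.

For $\lambda\in\XT$, the Hamiltonian reduction at level $\xi$ is
\[
Z\ham_{\lambda,\xi}T:=\Proj\bigoplus_{n\ge0}\cO\bigl(\bmu^{-1}(\xi)\bigr)_{n\lambda},
\]
where the fiber is scheme theoretic. If $\lambda$ is dominant, $P_\lambda$ denotes the standard parabolic whose simple coroots are those vanishing on $\lambda$.

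Suppose that $k$ is a field, and let $h_\beta\in\LT$ be the differential of the coroot $\beta^\vee$. The roots $\beta$ with $\xi(h_\beta)=0$ form a root system $\Phi_\xi$. Let $\Pi_\xi$ be its base consisting of positive roots. We call $\lambda$ \emph{$\xi$-dominant} if $\langle\lambda,\beta^\vee\rangle\ge0$ for all $\beta\in\Pi_\xi$, and we then put
\[
S_\lambda:=\{\beta\in\Pi_\xi:\langle\lambda,\beta^\vee\rangle=0\}.
\]
For $\xi=0$ this is the usual notion of dominance. By a \emph{crepant partial resolution} of a normal variety $X$ with trivial canonical class we mean a proper birational morphism $f\colon Y\to X$ from a normal variety such that $K_Y=f^*K_X$. We do not require $f$ to be projective.

\begin{Theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $k$ be a Noetherian ring and $\xi\in\LT^*(k)$. For dominant $\lambda$ there are isomorphisms
\[
Z\ham_{\lambda,\xi}T\cong\tN_\xi^{P_\lambda},
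\]
under which the variation of GIT maps become the maps $\nu_P^{P'}$. In particular, the formation of $\tN^P_\xi$ commutes with base change.
\item Let $k$ be an algebraically closed field of any characteristic. The crepant partial resolutions of $\N_\xi$ are exactly the reductions $Z\ham_{\lambda,\xi}T$ with $\lambda$ a $\xi$-dominant weight. They are $\Q$-factorial, Gorenstein, and projective over $\N_\xi$. The one attached to $\lambda$ dominates the one attached to $\lambda'$ if and only if $S_\lambda\subseteq S_{\lambda'}$.
\end{enumerate}
\end{Theorem}

Thus, in every characteristic, the crepant partial resolutions of $\N$ are the varieties $\tN^P$, one for each face of the dominant cone. The case $k=\C$, $\xi=0$, with the partial resolutions assumed projective, is the main theorem of \cite{BG}. The classification in that case is also in \cite[Corollary 4.18]{SanMiguel}.

\subsection{The singularities of $Z$ and of $\bmu^{-1}(\xi)$}
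Let $X$ be a normal variety with a symplectic form on its smooth locus. We say that $X$ has \emph{symplectic singularities} if the form is regular on every smooth variety with a birational morphism to $X$. In characteristic zero this is Beauville's definition. Terminality is likewise tested on all divisors over $X$, so neither notion relies on resolution of singularities.

Recall that the \emph{bad} primes of a simple group are $2$ outside type $A$, also $3$ in the exceptional types, and also $5$ in type $E_8$. A prime is \emph{good} for $G$ if it is bad for no simple factor.

\begin{Theorem}\label{thm:sing}
Let $k$ be an algebraically closed field of characteristic $p\ge0$.
\begin{enumerate}
\item The variety $Z$ is conic, factorial, Gorenstein and terminal.
\item Every fiber $\bmu^{-1}(\xi)$ is integral, normal and Gorenstein, with singular locus of codimension at least three.
\item The variety $Z$ has symplectic singularities if and only if $p$ is zero or good for $G$.
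\end{enumerate}
\end{Theorem}

Here Gorenstein includes Cohen--Macaulay. Over $\C$, parts (1) and (3) are Gannon's solution \cite{Gannon} of a conjecture of Ginzburg and Kazhdan \cite{GK}; see \cite{FuLiu} for related results on horospherical spaces. That $\bmu^{-1}(0)$ is normal, integral and Cohen--Macaulay over $\C$ is proved in \cite{BG}.

\subsection{The Grothendieck--Springer family via GIT}
Let $V_P$ be the Stein factorization of $\tg\to G/P\times\LG^*$, and let $\cX':=V_G=\Spec\cO(\tg)$. Over $\C$ these are the varieties with the same names in \cite{BG}; in particular $\cX'=\LG^*\times_{\LT^*/W}\LT^*$. Let $\Sigma$ be the fan in $\XT_{\mathbb R}$ cut out by all the coroots.

\begin{Theorem}\label{thm:family}
\leavevmode
\begin{enumerate}
\item Over any Noetherian ring, $Z\git_\lambda T\cong V_{P_\lambda}$ for dominant $\lambda$, compatibly with variation of GIT.
\item Over any algebraically closed field, $\lambda\mapsto Z\git_\lambda T$ induces an isomorphism from the poset of cones of $\Sigma$ to the poset of projective crepant partial resolutions of $\cX'$.
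\end{enumerate}
\end{Theorem}

\subsection{A vanishing theorem}
All of these results rest on the following statement about the line bundles $\cL_\lambda$ pulled back from $G/B$.

\begin{Theorem}\label{thm:vanishing}
Over a field of any characteristic, $H^i(T^*(G/B),\cL_\lambda)=0$ for all dominant $\lambda$ and all $i>0$.
\end{Theorem}

In characteristic zero this is due to Hesselink \cite{Hesselink} for $\lambda=0$ and to Broer \cite{Broer} in general. After partial results in \cite{AJ,MvdK}, Kumar, Lauritzen and Thomsen \cite{KLT} proved it in good characteristic. Their Frobenius splitting of $T^*(G/B)$ is built from a Springer isomorphism, which is not available at bad primes, and we know of no earlier proof covering those primes.

Our proof uses no splitting. It transfers the Steinberg module proof of Kempf vanishing, due to Andersen \cite{Andersen} and Haboush \cite{Haboush}, from $G/B$ to its cotangent bundle by means of crystalline differential operators, and ends with a comparison of growth rates. The special behavior of these operators at the Steinberg weight is familiar from \cite{BrownGordon,BMR}.

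\section{Notation}

\subsection{Notation for Groups}
The roots of $B$ are the positive roots, $\Pi$ is the set of simple roots, and $W$ is the Weyl group. We write $\varpi_\alpha$ for the fundamental weights, $\rho$ for their sum, and $e_\beta$ for the root vectors of a Chevalley basis. Put $\B:=G/B$, and let $N$ be the number of positive roots and $r$ the rank. Since $G$ is simply connected, each $h_\beta$ belongs to a basis of $\LT=X_\bullet(T)\otimes k$. The cones of $\Sigma$ are taken to be closed. The maximal ones are called \emph{chambers}, and $C_+$ is the dominant chamber.

\subsection{Reminders on $T^*(G/U)$}
We abbreviate $Z^\circ:=T^*(G/U)=G\times^U(\LG/\LU)^*$. The torus acts by $t[g,\eta]=[gt,t^{-1}\eta]$, the moment map is $\mu[g,\eta]=\eta|_\LT$, and $Z^\circ\to\tg$ is a $T$-torsor. Sections of $\cL_\lambda$ on $\tg$ are functions on $Z^\circ$ with $f(tz)=\lambda(t)f(z)$. Hence
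\[
R=\bigoplus_{\lambda\in\XT}R_\lambda,\qquad R_\lambda=H^0(\tg,\cL_\lambda).
\]
For dominant $\lambda$, the bundle $\cL_\lambda$ is the pullback of a globally generated ample bundle on $G/P_\lambda$.

The scheme $\tg$ is a subbundle of $\B\times\LG^*$. It is the relative spectrum of $\Sym\widetilde{\cT}$, where $\widetilde\cT$ is an extension
\begin{equation}\label{eq:atiyah}
0\to\LT\otimes\cO_\B\to\widetilde{\cT}\to\cT\to0
\end{equation}
of the tangent sheaf $\cT$ of $\B$. The morphism $\tg\to\LT^*$ is smooth. As $\det\widetilde\cT=\det\cT$, both $\tg$ and $\tN_\xi$ have trivial canonical bundle. Over a field they are affine space bundles on $\B$, so their Picard groups equal $\XT$.

\begin{Remark}\label{rem:nilcone}
Let $k$ be an algebraically closed field. The finite map $\N\to\LG^*$ is a bijection onto the set of nilpotent functionals, meaning those that kill the Lie algebra of a Borel subgroup. To see this, suppose that $\eta$ kills $\LB_1$ and $\LB_2$, and join $B_1$ to $B_2$ by a minimal gallery. The minimal parabolics along the gallery have Lie algebras inside $\LB_1+\LB_2$, so the corresponding lines in $\B$ lie in the fiber of $\tN$ over $\eta$. This fiber is therefore connected.

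The bijection can be inseparable: for $\SL_2$ in characteristic two it maps a quadric cone onto a plane. In that case $\tN$ is not birational to its image in $\LG^*$, which is why we define $\N$ by Stein factorization.
\end{Remark}

\subsection{Two General Lemmas}
In this subsection $k$ is an algebraically closed field. The first lemma is a two variable form of \cite[Theorem 1.4.40]{Lazarsfeld}.

\begin{Lemma}\label{lem:growth}
Let $L_1,L_2$ be nef line bundles on a projective scheme, and let $\mathcal F$ be a coherent sheaf with support of dimension at most $d$. For $0\le i\le d$ and $j,m\ge0$,
\[
h^i(\mathcal F\otimes L_1^{j}\otimes L_2^{m})=O\bigl((1+j+m)^{d-i}\bigr).
\]
\end{Lemma}

\begin{proof}
Fujita's vanishing theorem \cite{Fujita}, which holds in every characteristic, gives a very ample divisor $H$ such that $\mathcal F(H)\otimes L$ has no higher cohomology for any nef $L$. Choose $H$ to avoid the associated points of $\mathcal F$. Then $h^i(\mathcal F\otimes L)\le h^{i-1}(\mathcal F(H)|_H\otimes L)$ for $i>0$, and induction on $d$ applies. The case $i=0$ follows because the Euler characteristic is a polynomial in $(j,m)$ of degree at most $d$.
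\end{proof}

\begin{Lemma}\label{lem:dlog}
Let $E$ be a prime divisor on a normal variety, with uniformizer $\pi$.
\begin{enumerate}
\item For a nonzero rational function $f$, the form $d\log f-\ord_E(f)\,d\log\pi$ is regular along $E$. Hence a wedge product of forms $d\log f$ has at most a simple pole along $E$.
\item If the center of $E$ on a smooth birational model has codimension at least two, then every regular top form on that model vanishes along $E$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), write $f$ as a unit times a power of $\pi$. For (2), take local coordinates such that $x_1,x_2$ vanish on the center. Then $dx_1\wedge dx_2=x_1x_2\,d\log x_1\wedge d\log x_2$ vanishes along $E$ by (1).
\end{proof}

We also use Zariski's main theorem in the following form. If $f$ is proper and $f_*\cO=\cO$, then $f$ is an isomorphism over a neighborhood of every point with finite fiber. The union of the remaining fibers is the \emph{exceptional locus}.

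\section{Cohomology of Line Bundles on $\tN$}

\subsection{An Inequality from the Steinberg Module}
In this subsection $k=\mathbb F_p$, for an arbitrary prime $p$. Fix $i\ge0$ and put
\[
a(\lambda,n):=\sum_{j=0}^n\dim H^i(\B,\Sym^j\cT\otimes\cL_\lambda).
\]

\begin{Proposition}\label{prop:inequality}
There is an integer $c\ge0$ such that, for all $\lambda\in\XT$ and $n\ge0$,
\[
p^{2N}\,a(\lambda,n)\le a(p\lambda,\,pn+c).
\]
\end{Proposition}

Before proving this we recall two sets of facts, both valid for every $p$. Let $\Fr\colon\B\to\B$ be the Frobenius morphism and $\cL:=\cL_{(p-1)\rho}$. Let $\cD:=\cL\otimes\cD_\B\otimes\cL^{-1}$ be the sheaf of crystalline differential operators on $\cL$, filtered by order, with associated graded $\Sym\cT$.
\begin{enumerate}
\item[(A)] The $p$-curvature map identifies $\mathcal Z:=\Sym\cT$ with the center of $\Fr_*\cD$ and sends $\Sym^j\cT$ into $\Fr_*\cD_{\le pj}$. The $\mathcal Z$-module $\Fr_*\cD$ is locally free of rank $p^{2N}$. The action on $\cL$ identifies its restriction to the zero section of $T^*\B$ with $\mathcal{E}nd(\Fr_*\cL)$. See \cite[\S\S1.3, 2.2]{BMR}. This holds for any line bundle on any smooth variety: in local coordinates, the $x^I\partial^J$ with all exponents less than $p$ form a basis over the center.
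\item[(B)] The Steinberg module $\St:=H^0(\B,\cL)$ is an absolutely simple $\LG$-module of dimension $p^N$, and evaluation is an isomorphism $\St\otimes\cO_\B\cong\Fr_*\cL$. See \cite{Andersen,Haboush} and \cite[II.3.18--3.19]{Jantzen}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:inequality}]
Put $q:=p^{2N}$. By (B) and Burnside's theorem, there are elements $u_1,\dots,u_q$ of the enveloping algebra of $\LG$ whose images form a basis of $\End(\St)$. They define global sections of $\cD_{\le c}$ for some $c$, and hence a map
\[
\phi\colon\mathcal Z^{\oplus q}\to\Fr_*\cD,\qquad (z_1,\dots,z_q)\mapsto\sum z_su_s .
\]
By (A), this is a map between vector bundles of rank $q$ on $T^*\B$. By (A) and (B), its restriction to the zero section is the isomorphism $\cO_\B^{\oplus q}\to\End(\St)\otimes\cO_\B$.

The determinant of $\Fr_*\cD$ is thus trivial on the zero section, and so trivial, because $\Pic(T^*\B)=\Pic(\B)$. We may therefore regard $f:=\det\phi$ as a function on $T^*\B$ equal to $1$ on the zero section. The adjugate of $\phi$ is a map $\psi\colon\Fr_*\cD\to\mathcal Z^{\oplus q}$ with $\psi\phi=f$. Multiplication by $f$ on the graded module
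\[
H^i(\B,\mathcal Z\otimes\cL_\lambda)=\bigoplus_{j\ge0}H^i(\B,\Sym^j\cT\otimes\cL_\lambda)
\]
preserves the lowest degree term of each element, so it is injective. It follows that $\phi$ induces an injection
\[
H^i(\B,\mathcal Z\otimes\cL_\lambda)^{\oplus q}\hookrightarrow H^i(\B,\Fr_*\cD\otimes\cL_\lambda).
\]
On the summands with $j\le n$, this injection factors through $H^i(\B,\Fr_*\cD_{\le pn+c}\otimes\cL_\lambda)$. The latter space therefore has dimension at least $q\,a(\lambda,n)$. On the other hand, $\Fr_*\cD_{\le pn+c}\otimes\cL_\lambda$ has a filtration with quotients
\[
\Fr_*(\Sym^j\cT)\otimes\cL_\lambda\cong\Fr_*(\Sym^j\cT\otimes\cL_{p\lambda}),\qquad 0\le j\le pn+c,
\]
so the same space has dimension at most $a(p\lambda,pn+c)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vanishing}}
Let $\lambda$ be dominant and $i>0$, and first take $k=\mathbb F_p$. The variety $\Proj_\B\Sym\cT$ has dimension $2N-1$, and the line bundles $\cO(1)$ and $\cL_\lambda$ on it are globally generated. Lemma~\ref{lem:growth}, applied over $\overline{\mathbb F}_p$, gives
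\[
\dim H^i(\B,\Sym^j\cT\otimes\cL_{m\lambda})=O\bigl((1+j+m)^{2N-2}\bigr).
\]
Fix $n$. Applying Proposition~\ref{prop:inequality} $e$ times, we obtain
\[
p^{2Ne}\,a(\lambda,n)\le a\bigl(p^e\lambda,\,p^e(n+c)\bigr)=O\bigl(p^{(2N-1)e}\bigr).
\]
Letting $e\to\infty$ shows that $a(\lambda,n)=0$.

So the vector bundle $\Sym^j\cT\otimes\cL_\lambda$ on $\B_\Z$ has no higher cohomology on any closed fiber over $\Spec\Z$. By cohomology and base change it has none over $\Z$, and none over any field. Summing over $j$ proves the theorem. \qed

\begin{Corollary}\label{cor:basechange}
Let $\lambda$ be dominant. Then $R_{\Z,\lambda}$ is free over $\Sym(\LT_\Z)$. For every $k$ and every $\xi\in\LT^*(k)$, the bundle $\cL_\lambda$ has no higher cohomology on $\tg_k$ or on $\tN_\xi$, and
\[
R_{k,\lambda}=R_{\Z,\lambda}\otimes k,\qquad \cO(\bmu^{-1}(\xi))_\lambda=H^0(\tN_\xi,\cL_\lambda).
\]
\end{Corollary}

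\begin{proof}
Work over $\Z$. By \eqref{eq:atiyah}, the powers of the ideal generated by $\LT$ give a filtration of $\Sym\widetilde\cT$, finite in each degree, with associated graded $\Sym(\LT)\otimes\Sym\cT$. By the vanishing just proved, $H^i(\tg,\cL_\lambda)=0$ for $i>0$, and $R_\lambda$ has associated graded $\Sym(\LT)\otimes H^0(\tN,\cL_\lambda)$. Each graded piece of $H^0(\tN,\cL_\lambda)$ is a finitely generated torsion free abelian group. Lifting a homogeneous basis gives a basis of $R_\lambda$ over $\Sym(\LT)$.

The \v Cech complex of $\cL_\lambda$ for a finite affine cover of $\tg$, augmented by $R_\lambda$, is now a bounded exact complex of flat $\Sym(\LT)$-modules. It remains exact after any base change. Apply this to $\Sym(\LT_\Z)\to\Sym(\LT_k)$ and to $\xi\colon\Sym(\LT_\Z)\to k$.
\end{proof}

\section{Geometric Invariant Theory for $\overline{T^*(G/U)}$}

\subsection{Gelfand--Graev Reflections over $\Z$}
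To treat nondominant weights we need the simple reflections of the Gelfand--Graev action \cite{GR,GK}. We construct them over any base from the rank two bundles of Kazhdan and Laumon \cite{KL}. The braid relations will not be needed.

\begin{Proposition}\label{prop:reflection}
For each $\alpha\in\Pi$ there is an involution $\tilde s_\alpha$ of $Z$, compatible with change of $k$, such that:
\begin{enumerate}
\item $\tilde s_\alpha(tz)=s_\alpha(t)\tilde s_\alpha(z)$ and $\bmu\circ\tilde s_\alpha=s_\alpha\circ\bmu$, and the map $Z\to\LG^*$ is $\tilde s_\alpha$-invariant;
\item $\tilde s_\alpha$ is induced by an automorphism of the open set $\{\mu(h_\alpha)\ne0\}$ of $Z^\circ$ over the locus where $\bmu(h_\alpha)\neq 0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $P$ be the minimal parabolic attached to $\alpha$, with unipotent radical $U_P$. Since $G$ is simply connected, $P$ has a normal subgroup $Q=\SL_2\ltimes U_P$ with $P/Q$ a torus. Let $\V$ be the rank two representation of $P$ with weights $\varpi:=\varpi_\alpha$ and $\varpi':=\varpi-\alpha$. Fix a highest weight basis vector $x_0$ and a determinant form on $\V$. Define
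\[
E_\alpha:=G\times^Q\bigl\{(\eta,x,y)\in\LG^*\times\V\times\V:\ \eta(u)=\det(ux,y)\text{ for all }u\in\mathfrak q\bigr\}.
\]
This is the cotangent bundle of $G\times^Q\V$. Acting on $x_0$ gives $Q/U\cong\V\setminus0$ and $\mathfrak q/\LU\cong\V$. Hence $[g,\eta,x_0,y]\mapsto[g,\eta]$ identifies the open set $\{x\ne0\}$ with $Z^\circ$. Locally over $G/Q$, the scheme $E_\alpha$ is an affine space with the two entries of $x$ among its coordinates. Therefore $\cO(E_\alpha)=R$, over any $k$.

The action of $T$ and its moment map extend to $E_\alpha$ by the formulas
\begin{align*}
t[g,\eta,x,y]&=[gt,\ t^{-1}\eta,\ \varpi(t)t^{-1}x,\ \varpi'(t)t^{-1}y],\\
\mu(h)&=\eta(h)-\det(hx,y)+\varpi(h)\det(x,y)\qquad(h\in\LT).
\end{align*}
The second expression is $Q$-invariant because $u\mapsto\eta(u)-\det(ux,y)$ is a functional on the trivial $Q$-module $\mathfrak p/\mathfrak q$. Both formulas reduce to the given ones when $x=x_0$.

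For $u\in\mathfrak p$ we have
\[
\det(uy,x)=\det(ux,y)-\operatorname{tr}_\V(u)\det(x,y).
\]
The trace vanishes on $\mathfrak q$, so exchanging $x$ and $y$ is an involution of $E_\alpha$. Let $\tilde s_\alpha$ be the induced involution of $Z$. It clearly preserves $g\eta\in\LG^*$. It intertwines $t$ with $s_\alpha(t)$, because $s_\alpha(t)\in tQ$ and $s_\alpha$ exchanges $\varpi$ and $\varpi'$. By the last display it sends $\mu(h)$ to $\mu(h)-\alpha(h)\det(x,y)$. Since $\mu(h_\alpha)=\det(x,y)$, this proves (1). Both $x$ and $y$ are nonzero where this determinant is nonzero, which proves (2).
\end{proof}

For each $w\in W$, fix an expression as a product of simple reflections, and let $\tilde w$ be the corresponding product of the $\tilde s_\alpha$. Pullback by $\tilde w$ maps $R_{w\lambda}$ isomorphically onto $R_\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Freeness and base change hold in dominant weights by Corollary~\ref{cor:basechange}, and the automorphisms $\tilde w$ carry them to all weights. The subring $\bigoplus_{\lambda\in C_+}R_\lambda$ is the ring of functions on the relative spectrum of $\Sym(\widetilde\cT\oplus\bigoplus_\alpha\cL_{\varpi_\alpha})$ over $\B_\Z$. These bundles are globally generated, so this scheme is proper over an affine space, and the subring is finitely generated. Its finitely many translates under the $\tilde w$ span $R$.
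\end{proof}

\subsection{Semistable Loci}
Let $Z^\lambda$ be the $\lambda$-semistable locus, that is, the union of the open sets $Z_f=\{f\neq0\}$ for $f\in R_{n\lambda}$ and $n>0$.

\begin{Proposition}\label{prop:git}
Let $\lambda$ be dominant and $P=P_\lambda$.
\begin{enumerate}
\item We have $Z\git_\lambda T\cong V_P$ and $Z\ham_{\lambda,\xi}T\cong\tN^P_\xi$.
\item If $\tg\to V_P$ is an isomorphism over an open set $O$, then so is $Z^\circ\to Z^\lambda$. In particular, $Z^\lambda=Z^\circ$ when $\lambda$ is regular.
\item The set $Z^\lambda$ is the intersection of the $Z^{\varpi_\alpha}$ with $\langle\lambda,\alpha^\vee\rangle>0$.
\item The isomorphisms in (1) identify the variation of GIT maps with the natural maps between Stein factorizations.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Let $Y$ be $\tg$ or $\tN_\xi$, and let $Y^P$ be its Stein factorization over $G/P\times\LG^*$. Then $Y^P$ is proper over $\LG^*$, and $\cL_\lambda$ descends to an ample bundle on it. By the projection formula,
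\[
Y^P=\Proj\bigoplus_{n\ge0}H^0(Y,\cL_{n\lambda}).
\]
For $Y=\tg$ this is $Z\git_\lambda T$ by definition. For $Y=\tN_\xi$ it is $Z\ham_{\lambda,\xi}T$ by Corollary~\ref{cor:basechange}.

(2) Cover $O$ by affine sets $\{f\ne0\}$ with $f\in R_{n\lambda}$. The scheme $Z^\circ_f$ is a $T$-torsor over such a set, so it is affine. Its ring of functions is $R[1/f]$, so $Z^\circ_f=Z_f$.

(3) The products $\prod_\alpha f_\alpha^{\langle\lambda,\alpha^\vee\rangle}$ with $f_\alpha\in R_{\varpi_\alpha}$ lie in $R_\lambda$, and their nonvanishing loci cover exactly the stated intersection. They have no common zero on $\tg$. Hence they have none on $V_P$, and none on $Z^\lambda$.

(4) Both maps $Y^P\to Y^{P'}$ are compatible with the maps from $Y$. They agree because $Y\to Y^P$ is schematically dominant and $Y^{P'}$ is separated.
\end{proof}

Since $\tilde w(Z^\lambda)=Z^{w\lambda}$, the locus $Z^\lambda$ depends, for any $\lambda$, only on the cone $\sigma\in\Sigma$ containing $\lambda$ in its relative interior. We denote it by $Z^\sigma$. Then
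\begin{equation}\label{eq:rays}
Z^\sigma=\bigcap_{\tau\text{ a ray of }\sigma}Z^\tau,\qquad Z^{wC_+}=\tilde w(Z^\circ).
\end{equation}

\emph{For the rest of the article, $k$ is an algebraically closed field}, except where we refer back to Proposition~\ref{prop:git}. For a point $z\in Z$, not necessarily closed, let $\Wt(z)$ be the convex cone spanned by the $\lambda$ such that $R_\lambda$ does not vanish at $z$. A weight $\lambda$ lies in $\Wt(z)$ if and only if $z\in Z^\lambda$. Hence $\Wt(z)$ is the union of the cones $\sigma$ with $z\in Z^\sigma$. If $z$ is closed, the dimension of $\Wt(z)$ is that of the orbit $Tz$.

\subsection{Walls at a Fixed Level}
Write $M_\xi:=\bmu^{-1}(\xi)$. We now show that, of the walls of $\Sigma$, only those coming from $\Phi_\xi$ matter on $M_\xi$.

\begin{Lemma}\label{lem:level}
Suppose that the chamber $wC_+$ consists of $\xi$-dominant elements. Then $\tilde w$ induces an isomorphism $\tN_{w^{-1}\xi}\cong\tN_\xi$ which matches $\cL_{w^{-1}\lambda}$ with $\cL_\lambda$ for all $\lambda$.

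Consequently, for every $\xi$-dominant $\lambda$, the bundle $\cL_\lambda$ is globally generated on $\tN_\xi$, has no higher cohomology there, and satisfies $H^0(\tN_\xi,\cL_\lambda)=\cO(M_\xi)_\lambda$.
\end{Lemma}

\begin{proof}
By Proposition~\ref{prop:reflection}(2), the sets $Z^{C_+}$ and $Z^{s_\alpha C_+}$ agree where $\bmu(h_\alpha)\ne0$. By translation, if two chambers $C,C'$ are adjacent along the hyperplane of $\beta^\vee$, then $Z^C$ and $Z^{C'}$ agree where $\bmu(h_\beta)\neq0$. A minimal gallery from $C_+$ to $wC_+$ crosses only hyperplanes separating these two chambers, and none of them comes from $\Phi_\xi$. Therefore
\[
M_\xi\cap Z^\circ=M_\xi\cap Z^{wC_+}=\tilde w\bigl(M_{w^{-1}\xi}\cap Z^\circ\bigr).
\]
Dividing by $T$ gives the isomorphism. Every $\xi$-dominant $\lambda$ lies in such a chamber, so the remaining claims follow from Corollary~\ref{cor:basechange} for $w^{-1}\lambda$ and $w^{-1}\xi$.
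\end{proof}

\begin{Corollary}\label{cor:small}
Each map $\tN_\xi\to\N_\xi$ is birational, and the exceptional locus of $\tg\to\cX'$ has codimension at least two.
\end{Corollary}

\begin{proof}
By Corollary~\ref{cor:basechange}, $\N_\xi$ is the fiber of $\cX'$ over $\xi$, and the Hilbert series of $\cO(\tN)$ does not depend on $k$. So $\dim\N=2N$, as over $\C$. Hence the complement of the exceptional locus in $\tg$ meets $\tN$. The image of this complement in $\LT^*$ is open, stable under scaling, and contains $0$, so it is all of $\LT^*$. This proves the first claim.

If $\Phi_\xi$ is empty, then $\cL_\rho$ is ample and $\cL_{-\rho}$ is globally generated on $\tN_\xi$, so $\tN_\xi$ contains no complete curve. The exceptional locus thus lies in the union of the divisors $\{\mu(h_\beta)=0\}$. Each of these is irreducible and contains $\tN$, so none is contained in the exceptional locus.
\end{proof}

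\section{Proof of Main Theorem}

Part (1) of Theorem~\ref{thm:main} follows from Proposition~\ref{prop:git} and Theorem~\ref{thm:model}. We turn to part (2). Fix $\xi$, and for $\xi$-dominant $\lambda$ put $Y_\lambda:=Z\ham_{\lambda,\xi}T$.

\subsection{Geometry of the Reductions}
Lemma~\ref{lem:level}, Proposition~\ref{prop:git} and Corollary~\ref{cor:small} give projective birational morphisms
\[
\tN_\xi\xrightarrow{\ \nu_\lambda\ }Y_\lambda\longrightarrow Y_0=\N_\xi
\]
such that $\nu_{\lambda*}\cO=\cO$ and $\cL_\lambda$ is the pullback of an ample bundle on $Y_\lambda$. In particular $Y_\lambda$ is normal. A nowhere vanishing top form on $\tN_\xi$ trivializes the canonical class of every $Y_\lambda$, so $Y_\lambda\to\N_\xi$ is crepant. Since no $\cL_{n\lambda}$ with $n\geq0$ has higher cohomology, $R^i\nu_{\lambda*}\cO=0$ for $i>0$. Grothendieck duality then identifies the dualizing complex of $Y_\lambda$ with $R\nu_{\lambda*}\cO[2N]=\cO[2N]$, so $Y_\lambda$ is Gorenstein.

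\begin{Proposition}\label{prop:divisors}
There are prime divisors $D_\beta\subset\tN_\xi$, for $\beta\in\Pi_\xi$, with $\cO(D_\beta)\cong\cL_{-\beta}$ and the following properties.
\begin{enumerate}
\item The class of any other prime divisor is $\xi$-dominant.
\item The divisors contracted by $\nu_\lambda$ are exactly the $D_\beta$ with $\beta\in S_\lambda$.
\item The variety $Y_\lambda$ dominates $Y_{\lambda'}$ if and only if $S_\lambda\subseteq S_{\lambda'}$.
\item The variety $Y_\lambda$ is $\Q$-factorial.
\end{enumerate}
\end{Proposition}

\begin{proof}
Given $\beta\in\Pi_\xi$, choose a chamber $wC_+$ of $\xi$-dominant elements with a facet in the hyperplane of $\beta^\vee$. Then $w^{-1}\beta$ is simple, so by Lemma~\ref{lem:level} it suffices to construct $D_\beta$ when $\beta\in\Pi$. In that case $Ue_{-\beta}\subseteq e_{-\beta}+kh_\beta+\LU$. As $\xi(h_\beta)=0$, the rule $[g,\eta]\mapsto\eta(e_{-\beta})$ defines a section of $\cL_{-\beta}$ on $\tN_\xi$. With $P$ and $Q$ attached to $\beta$ as in Proposition~\ref{prop:reflection}, its zero scheme is
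\[
D_\beta:=G\times^B\{\eta\in(\LG/\mathfrak q)^*:\eta|_\LT=\xi\}.
\]
The affine space in braces is $P$-stable. So $D_\beta$ is a prime divisor ruled by copies of $P/B\cong\mathbb P^1$, on which $\cL_\lambda$ has degree $\langle\lambda,\beta^\vee\rangle$. Any other prime divisor has nonnegative degree on a general such line, which proves (1).

(2) If $\beta\in S_\lambda$, these lines are contracted, and so is $D_\beta$. Conversely, suppose that $\nu_\lambda$ contracts a prime divisor $D$. By normality of $Y_\lambda$, every section of $\cL_{n\lambda}(D)$ vanishes on $D$. By Lemma~\ref{lem:level}, the class of this bundle is not $\xi$-dominant for any $n\ge0$. So $D=D_\beta$ for some $\beta$, by (1). If $\beta\notin S_\lambda$, then $n\lambda-\beta$ is $\xi$-dominant for large $n$, because $\langle\beta,\gamma^\vee\rangle\le0$ for $\gamma\in\Pi_\xi\setminus\{\beta\}$. Hence $\beta\in S_\lambda$.

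(3) Necessity follows from (2). If $S_\lambda\subseteq S_{\lambda'}$, then $n\lambda-\lambda'$ is $\xi$-dominant for large $n$. Every curve contracted by $\nu_\lambda$ is then contracted by $\nu_{\lambda'}$, so $\nu_{\lambda'}$ factors through $\nu_\lambda$ by the rigidity lemma.

(4) By (2), the class group of $Y_\lambda$ is $\XT/\Z S_\lambda$. By (3), every $\xi$-dominant $\lambda'$ with $S_{\lambda'}=S_\lambda$ gives a Cartier class on $Y_\lambda$. These weights span the annihilator of $S_\lambda^\vee$ in $\XT_\Q$, which is a complement to $\Q S_\lambda$.
\end{proof}

Every subset $S\subseteq\Pi_\xi$ has the form $S_\lambda$. By (3), we may write $Y_S$ for the corresponding $Y_\lambda$.

\subsection{Classification of Crepant Partial Resolutions}
The next proposition completes the proof of Theorem~\ref{thm:main}. As we have no ample divisor to work with, we identify the affine open subsets of a partial resolution one at a time, using a Zariski decomposition of their complements.

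\begin{Proposition}
Every crepant partial resolution $Y\to\N_\xi$ is isomorphic over $\N_\xi$ to some $Y_S$.
\end{Proposition}

\begin{proof}
We identify prime divisors with their valuations on the common function field. A prime divisor of $Y$ has a center on $\tN_\xi$, and this center is a divisor by crepancy and Lemma~\ref{lem:dlog}(2). Every prime divisor of $\N_\xi$ appears on $Y$, by properness. So, by Proposition~\ref{prop:divisors}(2), there is a subset $S\subseteq\Pi_\xi$ such that $Y$ and $Y_S$ have the same prime divisors.

Let $O\subseteq Y$ be a nonempty affine open set. Finitely many prime divisors of $\tN_\xi$ do not appear on $O$. Write their sum as $D'+\sum_{\beta\in I}D_\beta$, where $D'$ involves no $D_\beta$. Then $S\subseteq I$, and the class $\chi$ of $D'$ is $\xi$-dominant. The inverse of a Cartan matrix has nonnegative entries. So there are integers $m>0$ and $c_\beta\ge0$ such that
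\[
\lambda:=m\chi-\sum_{\beta\in I}c_\beta\beta
\]
is orthogonal to $I^\vee$. This weight pairs nonnegatively with the other coroots of $\Pi_\xi$. It is therefore $\xi$-dominant, with $I\subseteq S_\lambda$.

Let $f$ be a section of $\cL_\lambda$ with divisor $mD'+\sum c_\beta D_\beta$, and let $O'\subseteq Y_\lambda$ be the affine open set where $f\neq0$. Then
\[
\cO(O')=\cO\bigl(\tN_\xi\setminus\operatorname{div}f\bigr)\subseteq
\cO\Bigl(\tN_\xi\setminus\bigl(D'\cup\textstyle\bigcup_{\beta\in I}D_\beta\bigr)\Bigr)=\cO(O)\subseteq\cO(O').
\]
The second equality holds because $O$ is normal. The last inclusion holds because $O'$ is normal and has neither a component of $D'$ nor any $D_\beta$ with $\beta\in I$ among its divisors. Hence the birational map $Y\dashrightarrow Y_\lambda$ identifies $O$ with $O'$.

Since $S\subseteq S_\lambda$, there is a projective birational morphism $g\colon Y_S\to Y_\lambda$. A prime divisor of $g^{-1}(O')$ has a center on $O'=O$. It is also a divisor of $Y$, and $Y$ is separated, so this center has codimension one. Thus $g$ contracts no divisor over $O'$. As $O'$ is $\Q$-factorial, a multiple of a $g$-ample divisor on $g^{-1}(O')$ is pulled back from $O'$. So $g$ is an isomorphism over $O'$.

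We have shown that $Y\dashrightarrow Y_S$ restricts to an open embedding on each affine open subset of $Y$. It is therefore a proper, quasi-finite, birational morphism to a normal variety, and so an isomorphism.
\end{proof}

\section{Singularities of $\overline{T^*(G/U)}$ and of $\bmu^{-1}(\xi)$}

In this section we prove Theorem~\ref{thm:sing}. The ring $R=\cO(Z^\circ)$ is a normal domain of dimension $2N+2r$. The complement of $Z^\circ$ in $Z$ has codimension at least two, since the two have the same functions. So the class group of $Z$ is $\Pic(G/U)=0$, and $Z$ is factorial.

If $\lambda\ne0$, then $\cL_\lambda$ is nontrivial on the zero section $\B\subset\tg$. Hence
\begin{equation}\label{eq:pointed}
\text{every element of }R_\lambda R_{-\lambda}\subseteq\cO(\tg)\text{ vanishes on }\B .
\end{equation}
Grade $R$ by $\Z_{\ge0}\times\XT$, using the degree along the cotangent fibers. The piece of degree $(0,0)$ is $k$, so \eqref{eq:pointed} shows that the polyhedral cone spanned by the degrees that occur contains no line. An integral linear form positive on this cone away from the origin gives a nonnegative grading of $R$ with $k$ in degree zero. The symplectic form has degree $(1,0)$, like $\LT\subseteq R$, so its weight is positive. Thus $Z$ is conic. Let $o$ be its vertex, with maximal ideal $\m$.

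\subsection{The Cohen--Macaulay Property}
Over $\C$ one deduces that $Z$ is Cohen--Macaulay from the fact that it has symplectic singularities. We instead compute its local cohomology, using the standard shelling of the Coxeter complex \cite{Bjorner}.

\begin{Proposition}\label{prop:CM}
We have $H^i_\m(R)=0$ for $i\ne2N+2r$. Hence $Z$ is Cohen--Macaulay and, being factorial, Gorenstein.
\end{Proposition}

We prove this after introducing a complex and establishing two lemmas about it. For each ray $\tau$ of $\Sigma$, cover $Z^\tau$ by finitely many sets $Z_f$, with $f$ of nonzero weight in $\tau$, and let $K_\tau$ be the \v Cech complex of $\cO_Z$ for this cover. For $\sigma\in\Sigma$, let $K_\sigma$ be the tensor product over $R$ of the $K_\tau$ for the rays $\tau$ of $\sigma$, with $K_{\{0\}}=R$. By \eqref{eq:rays}, $K_\sigma$ computes $R\Gamma(Z^\sigma,\cO)$. The fan $\Sigma$ is simplicial, so the augmentations $R\to K_\tau$, with simplicial signs, define a total complex
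\[
K:=\operatorname{Tot}\Bigl(R\to\bigoplus_{\dim\sigma=1}K_\sigma\to\dots\to\bigoplus_{\dim\sigma=r}K_\sigma\Bigr).
\]
It is a bounded complex of flat $\XT$-graded $R$-modules.

Let $J\subseteq R_0$ be the ideal generated by the image of $\LG$. Its zero set in $\cX'$ is a single point, and its zero set in $\tg$ is $\B$. The point $o$ is the only point $z\in Z$ at which $J$ vanishes and $\Wt(z)=0$. In particular, each $\tilde w$ fixes $o$. We compute $R\Gamma_J$ by tensoring with the augmented \v Cech complex on a basis of $\LG$, which respects weights.

\begin{Lemma}\label{lem:K1}
There is a graded quasi-isomorphism $R\Gamma_\m(R)\simeq R\Gamma_J(K)$.
\end{Lemma}

\begin{proof}
Let $z\ne o$ be a point of the scheme $Z$, with residue field $\kappa$. We claim that $R\Gamma_J(K)\otimes\kappa$ is acyclic. This is clear unless $J$ vanishes at $z$. In that case the complex is $K\otimes\kappa$. Now $K_\sigma\otimes\kappa$ is quasi-isomorphic to $\kappa$ if $z\in Z^\sigma$, and is acyclic otherwise. So $K\otimes\kappa$ computes, up to a shift, the reduced cohomology of the intersection of $\Wt(z)$ with a sphere about the origin. The convex cone $\Wt(z)$ is nonzero, and contains no line by \eqref{eq:pointed}. The intersection is therefore contractible, and the claim follows.

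A bounded complex of flat modules over a Noetherian ring is acyclic if all its fibers are \cite{Foxby}. So the cohomology of $R\Gamma_J(K)$ is supported at $o$, and
\[
R\Gamma_J(K)\simeq R\Gamma_\m R\Gamma_J(K)\simeq R\Gamma_\m(K).
\]
For $\sigma\ne\{0\}$, each term of $K_\sigma$ is a sum of localizations of $R$ at elements of $\m$, so $R\Gamma_\m(K_\sigma)=0$. Hence $R\Gamma_\m(K)\simeq R\Gamma_\m(R)$.
\end{proof}

\begin{Lemma}\label{lem:K2}
The inclusion $K_{-C_+}[-r]\subseteq K$ is a quasi-isomorphism in each dominant weight $\lambda$.
\end{Lemma}

\begin{proof}
For $\sigma\in\Sigma$, choose a weight $\theta$ in its relative interior. Let $c(\sigma)$ be the chamber containing $\theta+\epsilon\rho$ for small $\epsilon>0$. Comparing signs of coroots shows that $\lambda+n\theta\in c(\sigma)$ for large $n$. For $f\in R_{m\theta}$ with $m>0$, we have
\[
H^i(Z^{c(\sigma)}\cap Z_f,\cO)_\lambda=\varinjlim_n H^i(Z^{c(\sigma)},\cO)_{\lambda+nm\theta},
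\]
where the transition maps are multiplication by $f$. By \eqref{eq:rays} and Corollary~\ref{cor:basechange}, this is zero for $i>0$ and equals $R[1/f]_\lambda$ for $i=0$. The sets $Z_f$ cover $Z^\sigma$ and are closed under intersection. So $K_\sigma\to K_{c(\sigma)}$ is a quasi-isomorphism in weight $\lambda$.

Consider the set of positive coroots that are negative on the relative interior of $\sigma$. It can only grow when $\sigma$ is enlarged. It also determines $c(\sigma)$, since it indexes the hyperplanes separating $c(\sigma)$ from $C_+$. Filtering $K$ by the size of this set, we get an associated graded complex with one summand for each chamber $C$, built from the $K_\sigma$ with $c(\sigma)=C$.

A face $\sigma$ of $C$ is specified by the set of walls of $C$ containing it. We have $c(\sigma)=C$ exactly when none of those walls separates $C$ from $C_+$. In weight $\lambda$, the summand for $C$ is thus the total complex of a cube of quasi-isomorphisms, with one direction for each wall of $C$ that does not separate it from $C_+$. It is acyclic unless there is no such wall, that is, unless $C=-C_+$.
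\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:CM}]
Using the $\tilde w$, it suffices to treat a dominant weight $\lambda$. Let $w_0$ be the longest element of $W$. The two lemmas and \eqref{eq:rays} give
\[
H^i_\m(R)_\lambda\cong H^{i-r}_{\B}(\tg,\cL_{w_0\lambda}).
\]
The right side is local cohomology along the zero section of a vector bundle of rank $N+r$. It equals
\[
\bigoplus_{j\ge0}H^{i-N-2r}\bigl(\B,(\Sym^j\widetilde\cT)^*\otimes\det\widetilde\cT^*\otimes\cL_{w_0\lambda}\bigr).
\]
As $\det\widetilde\cT^*$ is the canonical bundle of $\B$, the $j$th summand is Serre dual to
\[
H^{2N+2r-i}(\B,\Sym^j\widetilde\cT\otimes\cL_{-w_0\lambda}).
\]
The weight $-w_0\lambda$ is dominant, so this vanishes for $i\ne2N+2r$ by Corollary~\ref{cor:basechange}. Thus $R$ is Cohen--Macaulay at $\m$, and hence everywhere, since it is positively graded.
\end{proof}

\subsection{Normality of $\bmu^{-1}(\xi)$}
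We prove Theorem~\ref{thm:sing}(2). By Theorem~\ref{thm:model} and Proposition~\ref{prop:CM}, the scheme $M_\xi$ is Gorenstein of pure dimension $2N+r$. It is smooth at the points of each $Z^C$ with $C$ a chamber.

Let $z$ be any other closed point of $M_\xi$. Then $s:=\dim\Wt(z)$ is less than $r$, and $z\in Z^\sigma$ for some cone $\sigma$ of dimension $s$. Every orbit in $Z^\sigma$ has dimension at least $s$. So the $s$-dimensional orbits in $M_\xi\cap Z^\sigma$ are closed there, and their union is a closed subset $A_\sigma$ containing $z$.

To bound the dimension of $A_\sigma$, we may apply some $\tilde w$, changing $\xi$ accordingly, and assume that $\sigma$ is the face of $C_+$ attached to a parabolic $P$. Each fiber of the quotient map to $\tN^P_\xi$ contains only one closed orbit, so $A_\sigma\to\tN^P_\xi$ has fibers of dimension at most $s$. Since $A_\sigma$ misses $Z^\circ$, Proposition~\ref{prop:git}(2) shows that its image consists of points over which the birational map $\tN_\xi\to\tN^P_\xi$ has positive dimensional fibers. These points form a set of dimension at most $2N-2$. Therefore
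\[
\dim A_\sigma\le 2N-2+s\le\dim M_\xi-3 .
\]
By Serre's criterion, $M_\xi$ is normal. Its idempotent functions are $T$-invariant, so they lie in the domain $\cO(\N_\xi)$. Hence $M_\xi$ is connected, and so integral. \qed

\subsection{Terminality}\label{sec:terminal}
Let $E$ be a prime divisor on a normal variety with a birational morphism to $Z$, and put $v:=\ord_E$. Since $\tg\to\cX'$ is proper, the restriction of $v$ to $k(\tg)$ has a center $y\in\tg$. Trivialize the torsor $Z^\circ$ as $O\times T$ over a neighborhood $O$ of $y$. Write $t^\lambda$ for the characters of the second factor, and put $t_\alpha:=t^{\varpi_\alpha}$.

Suppose that $E$ is exceptional over $Z$. If its center lies in the smooth open set $Z^\circ$, its discrepancy is positive by Lemma~\ref{lem:dlog}(2). Otherwise, Proposition~\ref{prop:git}(2) for $\lambda=0$ shows that $y$ lies in the exceptional locus of $\tg\to\cX'$. By Corollary~\ref{cor:small}, there are then local coordinates $x_1,\dots,x_{2N+r}$ near $y$ such that $x_1$ and $x_2$ vanish at $y$. The canonical sheaf of $Z$ is generated by the $T$-invariant volume form of $Z^\circ$. Up to a unit of $\cO_{\tg,y}$, this form is
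\[
x_1x_2\cdot d\log x_1\wedge d\log x_2\wedge dx_3\wedge\dots\wedge dx_{2N+r}\wedge\bigwedge_{\alpha\in\Pi}d\log t_\alpha .
\]
By Lemma~\ref{lem:dlog}(1), it vanishes along $E$ to order at least $v(x_1)+v(x_2)-1\ge1$. This completes the proof of Theorem~\ref{thm:sing}(1). \qed

\subsection{Extension of the Symplectic Form}
We prove Theorem~\ref{thm:sing}(3). A prime $p$ is bad if and only if $X_\bullet(T)/\Z\Psi^\vee$ has $p$-torsion for some set of roots $\Psi$. This is \cite[I, \S4]{SS} applied to the dual root system, which has the same bad primes.

Let $E$, $v$ and $y$ be as in the first paragraph of Section~\ref{sec:terminal}. Define $a\in X_\bullet(T)$ by $\langle\lambda,a\rangle=v(t^\lambda)$, and let $\mu_a\in\cO(\tg)$ be the corresponding component of the moment map. The Liouville form on $O\times T$ is $T$-invariant, and its contraction with $h\in\LT$ is $\mu(h)$. So it equals $\sum_\alpha\mu(h_\alpha)\,d\log t_\alpha$ plus a form pulled back from $O$. By Lemma~\ref{lem:dlog}(1), its differential, the symplectic form $\omega$, satisfies
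\begin{equation}\label{eq:residue}
\omega=d\mu_a\wedge d\log\pi+(\text{a form regular along }E).
\end{equation}
Thus $\omega$ is regular along $E$ if and only if the function $\mu_a|_E$ has zero differential.

\smallskip
\emph{Suppose that $p$ is zero or good.} Let $\Psi$ be the set of roots $\beta$ such that $\mu(h_\beta)$ vanishes at $y$. A general closed point $y'$ in the closure of $y$ lies over some $\xi$ with $\Phi_\xi=\Psi$. If a weight $\lambda$ is orthogonal to $\Psi^\vee$, then both $\lambda$ and $-\lambda$ are $\xi$-dominant. By Lemma~\ref{lem:level} there are $f_\pm\in R_{\pm\lambda}$ which, as sections on $\tg$, vanish neither at $y'$ nor, therefore, at $y$. Since $v$ is nonnegative on $R$,
\[
0\le v(f_\pm)=\pm\langle\lambda,a\rangle .
\]
It follows that $a\in\Q\Psi^\vee$. By the hypothesis on $p$, we have $na\in\Z\Psi^\vee$ for some integer $n$ invertible in $k$. So $\mu_a$ vanishes at $y$, and $\mu_a|_E=0$. Hence $\omega$ is regular along every $E$, and $Z$ has symplectic singularities.

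\smallskip
\emph{Suppose that $p$ is bad.} Choose a set $\Psi$ of positive roots such that $X_\bullet(T)/\Z\Psi^\vee$ has a nonzero cyclic direct summand of $p$-power order. Let $a\in X_\bullet(T)$ lift a generator of this summand. Projecting onto the summand and reducing modulo $p$ gives $\xi\in\LT^*$ with
\[
\xi(a)\ne0,\qquad \xi(h_\beta)=0\quad(\beta\in\Psi).
\]
After adding a large multiple of $\sum_{\beta\in\Psi}\beta^\vee$, we may assume that $a$ is a nonnegative rational combination of $\Psi^\vee$.

Extend $\xi$ to $\LG$ by zero on the root spaces, and consider the line $\ell:=\{[1,c\xi]:c\in k\}$ in $\tg$. For $\beta\in\Psi$, the root subgroup $U_\beta$ changes the $\LT$-component of an element of $\LG$ only by a multiple of $h_\beta$. So $U_\beta$ fixes $\xi$, as does $T$. The orbit map of $[1,c\xi]$ under the copy of $\SL_2$ attached to $\beta$ therefore factors through a map $\mathbb P^1\to\tg$, and $\cL_\lambda$ has degree $\langle\lambda,\beta^\vee\rangle$ on this curve. If $f\in R_\lambda$ is not identically zero on $\ell$, all these degrees are nonnegative. We conclude that
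\begin{equation}\label{eq:positive}
f\in R_\lambda,\quad f|_\ell\ne0\quad\Longrightarrow\quad\langle\lambda,a\rangle\ge0 .
\end{equation}

Let $F$ be the exceptional divisor of the blowup of $\tg$ along $\ell$, and trivialize $Z^\circ$ near the generic point of $\ell$. For a large prime number $m$, define a valuation on $k(Z)$ by
\[
v\Bigl(\sum_\lambda f_\lambda t^\lambda\Bigr):=\min_\lambda\bigl(m\ord_F(f_\lambda)+\langle\lambda,a\rangle\bigr),\qquad f_\lambda\in k(\tg).
\]
This monomial valuation has value group $\Z$, and its residue field is purely transcendental of degree $r$ over $k(F)$. By \eqref{eq:positive}, for large $m$ it is nonnegative on a finite set of homogeneous generators of $R$. Hence $v=\ord_E$ for a prime divisor $E$ on a normal variety with a birational morphism to $Z$, and the cocharacter attached to $E$ is $a$.

Finally, $\mu_a|_E=\xi(a)c$, where $c$ is the coordinate on $\ell$. The field $k(E)$ is purely transcendental over $k(c)$, so this function has nonzero differential. By \eqref{eq:residue}, $\omega$ has a pole along $E$, and $Z$ does not have symplectic singularities. \qed

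\begin{Remark}
By \eqref{eq:residue}, the poles of $\omega$ are at worst logarithmic in every characteristic. The gap between regular and logarithmic extension of forms in characteristic $p$ is already known for surface singularities; see \cite{Graf}.
\end{Remark}

\section{Proof of Theorem~\ref{thm:family}}

Part (1) is contained in Proposition~\ref{prop:git}. Part (2) now follows by the usual Cox ring argument \cite{HuKeel}. Each $\tilde w$ induces an automorphism of $\cX'$, covered by isomorphisms $Z\git_\lambda T\cong Z\git_{w\lambda}T$. By part (1) and Corollary~\ref{cor:small}, every $Z\git_\lambda T\to\cX'$ is therefore a projective birational morphism from a normal variety which contracts no divisor. In particular it is crepant. It depends only on the cone of $\Sigma$ containing $\lambda$ in its relative interior.

Conversely, let $Y\to\cX'$ be a projective crepant partial resolution. By Lemma~\ref{lem:dlog}(2), every prime divisor of $Y$ appears on $\tg$. By Corollary~\ref{cor:small}, every prime divisor of $\tg$ appears on $\cX'$, and hence on $Y$. So $Y$ and $\tg$ are isomorphic in codimension one. An ample bundle on $Y$ corresponds to some $\cL_\lambda$ with the same section ring, and thus
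\[
Y\cong\Proj\bigoplus_{n\ge0}R_{n\lambda}=Z\git_\lambda T .
\]

It remains to compare the two orders. Let $\lambda$ and $\lambda'$ lie in the relative interiors of $\sigma$ and $\sigma'$. If $\sigma'\subseteq\sigma$, then variation of GIT gives a morphism $Z\git_\lambda T\to Z\git_{\lambda'}T$ over $\cX'$.

Suppose conversely that such a morphism exists. We may assume that $\lambda$ is dominant, and so obtain maps $\tg\to V_{P_\lambda}\to Z\git_{\lambda'}T$. For sufficiently divisible $n>0$, the globally generated bundle $\cO(n)$ pulls back to $\cL_{n\lambda'}$. Indeed, the two agree away from the exceptional locus of $\tg\to\cX'$ by Proposition~\ref{prop:git}(2), and this locus has codimension at least two. So $\cL_{n\lambda'}$ is globally generated on $\B$, which means that $\lambda'$ is dominant. It is also trivial on the subvariety $P_\lambda/B$ of the zero section, since that subvariety is contracted in $V_{P_\lambda}$. Hence $\lambda'\in\sigma$, that is, $\sigma'\subseteq\sigma$. \qed

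\begin{thebibliography}{99}

\bibitem{Andersen} H. H. Andersen, \emph{The Frobenius morphism on the cohomology of homogeneous vector bundles on $G/B$}, Ann. of Math. 112 (1980).

\bibitem{AJ} H. H. Andersen and J. C. Jantzen, \emph{Cohomology of induced representations for algebraic groups}, Math. Ann. 269 (1984).

\bibitem{BG} G. Bellamy and T. Gannon, \emph{Crepant partial resolutions of the nilpotent cone via Hamiltonian reduction}, arXiv:2608.25994.

\bibitem{BMR} R. Bezrukavnikov, I. Mirkovi\'c and D. Rumynin, \emph{Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. 167 (2008).

\bibitem{Bjorner} A. Bj\"orner, \emph{Some combinatorial and algebraic properties of Coxeter complexes and Tits buildings}, Adv. Math. 52 (1984).

\bibitem{Broer} B. Broer, \emph{Line bundles on the cotangent bundle of the flag variety}, Invent. Math. 113 (1993).

\bibitem{BrownGordon} K. A. Brown and I. Gordon, \emph{The ramification of centres: Lie algebras in positive characteristic and quantised enveloping algebras}, Math. Z. 238 (2001).

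\bibitem{Foxby} H.-B. Foxby, \emph{Bounded complexes of flat modules}, J. Pure Appl. Algebra 15 (1979).

\bibitem{FuLiu} B. Fu and J. Liu, \emph{The affine closure of cotangent bundles of horospherical spaces}, arXiv:2502.06383.

\bibitem{Fujita} T. Fujita, \emph{Vanishing theorems for semipositive line bundles}, in Algebraic Geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. 1016, Springer, 1983.

\bibitem{Gannon} T. Gannon, \emph{Proof of the Ginzburg--Kazhdan conjecture}, Adv. Math. 448 (2024).

\bibitem{GK} V. Ginzburg and D. Kazhdan, \emph{Differential operators on $G/U$ and the Gelfand--Graev action}, Adv. Math. 403 (2022).

\bibitem{GR} V. Ginzburg and S. Riche, \emph{Differential operators on $G/U$ and the affine Grassmannian}, J. Inst. Math. Jussieu 14 (2015).

\bibitem{Graf} P. Graf, \emph{Differential forms on log canonical spaces in positive characteristic}, J. London Math. Soc. 104 (2021).

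\bibitem{Haboush} W. J. Haboush, \emph{A short proof of the Kempf vanishing theorem}, Invent. Math. 56 (1980).

\bibitem{Hesselink} W. H. Hesselink, \emph{Cohomology and the resolution of the nilpotent variety}, Math. Ann. 223 (1976).

\bibitem{HuKeel} Y. Hu and S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000).

\bibitem{Jantzen} J. C. Jantzen, \emph{Representations of Algebraic Groups}, second edition, Amer. Math. Soc., 2003.

\bibitem{KL} D. Kazhdan and G. Laumon, \emph{Gluing of perverse sheaves and discrete series representation}, J. Geom. Phys. 5 (1988).

\bibitem{KLT} S. Kumar, N. Lauritzen and J. F. Thomsen, \emph{Frobenius splitting of cotangent bundles of flag varieties}, Invent. Math. 136 (1999).

\bibitem{Lazarsfeld} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{MvdK} V. B. Mehta and W. van der Kallen, \emph{A simultaneous Frobenius splitting for closures of conjugacy classes of nilpotent matrices}, Compositio Math. 84 (1992).

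\bibitem{SanMiguel} A. San Miguel Malaney, \emph{Partial resolutions of affine symplectic singularities}, arXiv:2311.13593.

\bibitem{SS} T. A. Springer and R. Steinberg, \emph{Conjugacy classes}, in Seminar on Algebraic Groups and Related Finite Groups, Lecture Notes in Math. 131, Springer, 1970.

\end{thebibliography}
\end{document}
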